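# Composite singularities and the formality range of Milnor fibers

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Let $f:(\mathbf C^N,0)\to(\mathbf C,0)$ be a non-constant holomorphic germ whose critical locus has codimension $c$, and let $F$ be its Milnor fiber. The space $F$ has the homotopy type of a finite complex of dimension at most $N-1$ ([Mi]), and it is $(c-2)$-connected by the theorem of Kato–Matsumoto [K-M]. If $f$ is a homogeneous polynomial, we identify $F$ with the affine hypersurface $f^{-1}(1)$.

For an isolated singularity $F$ is a bouquet of spheres. One would like to know how large the critical locus has to be before the homotopy type of $F$ becomes complicated. A space is called *formal* if its rational de Rham algebra is weakly equivalent to its cohomology algebra. On a formal space every Massey product contains zero. The two facts above give a range in which $F$ is always formal.

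**Theorem 0.1** ([H-S]). *A $k$-connected finite complex of dimension at most $3k+1$ is formal. Hence a $k$-connected Milnor fiber in $\mathbf C^N$ is formal if $N\le 3k+2$. In particular $F$ is formal if $c\ge 2$ and $N\le 3c-4$.*

Papadima–Suciu [P-S] asked whether the Milnor fiber of a reduced polynomial is always formal. Zuber [Z] showed that it is not formal for the Ceva arrangement of nine planes in $\mathbf C^3$. Thus Theorem 0.1 is sharp for $k=0$.

Fernández de Bobadilla [FdB] proved that the Milnor fiber of $\sum y_ag_a(x)$ is homotopy equivalent to the complement of the common zero set of the $g_a$. Using the Massey products of Denham–Suciu [D-S], he found a simply connected non-formal Milnor fiber in $\mathbf C^{11}$. Recently Suciu [Su] combined this method with the work of Grbić–Linton [G-L] and obtained weighted homogeneous examples of arbitrarily high connectivity. His first example is $4$-connected and lies in $\mathbf C^{31}$, whereas Theorem 0.1 excludes only $N\le 14$. He also asked for homogeneous examples ([Su], Problem 6.1).

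In this paper we determine the exact range of formality. Our main theorem (Theorem 3.2.1) says that, for every $k\geq 0$,
$$
\text{a $k$-connected non-formal Milnor fiber exists in }\mathbf C^N\iff N\ge 3k+3 .
$$
The examples can be chosen homogeneous, with critical locus of codimension exactly $k+2$. In particular the smallest simply connected example lies in $\mathbf C^6$.

For even $k$ the construction of [FdB] suffices, once the degrees are adjusted and generic linear sections are taken. The difficulty lies in odd $k$. The complement of an analytic germ of codimension $\nu$ is $(2\nu-2)$-connected and has non-zero cohomology in degree $2\nu-1$. So if $k$ is odd, a $k$-connected fiber of the type in [FdB] is $(k+1)$-connected, and it is formal for $N\le 3k+5$. Adding the square of a new variable changes the parity, but it replaces $F$ by its suspension, which is formal.

Instead of a sum we use a composite $P((g_J)_J)$. The outer polynomial $P$ becomes a perfect power on certain coordinate subspaces, and the inner functions $g_J$ are of the type in [FdB]. In §1 we prove that its Milnor fiber has the homotopy type of an affine space with several sheets along prescribed subvarieties (Theorem 1.2.1). The model for this is the description, due to Danielewski and Fieseler [Fi], of the surface $xy+z^p=1$ as an affine bundle over the line with $p$ origins. In §2 we use this theorem to realize complements of arrangements of *real* subspaces as retracts of Milnor fibers, and we compute a Massey product. The main theorem is proved in §3.

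Cohomology is taken with real coefficients. A real Massey product which does not contain zero obstructs formality over $\mathbf Q$ as well.

## §1 Composite polynomials and their Milnor fibers

### §1.1 Polynomials with compatible roots

Let $r\ge 0$, and let $p_1,\dots,p_r\ge 2$ be pairwise coprime integers. For $I\subset[1,r]$ we put $p_I=\prod_{i\in I}p_i$, and we write $p=p_{[1,r]}$. We take one variable $w_J$ for each subset $J\subset[1,r]$, and define polynomials $P_I$ by descending induction on $I$ through the equations
$$
\sum_{J\supset I}(-1)^{\#(J-I)}\,P_J^{\,p_J/p_I}=w_I. \tag{1.1.1}
$$
The term with $J=I$ is $P_I$ itself, so these equations determine all the $P_I$.

**Lemma 1.1.1.**

1. *The polynomial $P_I-w_I$ involves only the variables $w_J$ with $J\supsetneq I$.*
2. *If $w_J$ has weight $p/p_J$, then $P_I$ is weighted homogeneous of degree $p/p_I$.*
3. *Let $I\subset K$. If $w_J=0$ for all $J\not\supset K$, then $P_I=P_K^{\,p_K/p_I}$.*

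*Proof.* Statements (1) and (2) follow from (1.1.1) by descending induction.

For (3), fix an index $i$ and suppose that $w_J=0$ whenever $i\notin J$. We claim that $P_I=P_{I\cup\{i\}}^{\,p_i}$ for all $I$ not containing $i$. Pairing the terms $J$ and $J\cup\{i\}$ in (1.1.1), we get
$$
\sum_{J\supset I,\ i\notin J}(-1)^{\#(J-I)}\Big(P_J^{\,p_J/p_I}-\big(P_{J\cup\{i\}}^{\,p_i}\big)^{p_J/p_I}\Big)=w_I=0 .
$$
By descending induction the terms with $J\ne I$ vanish, and the claim follows. Under the hypothesis of (3) the claim applies to every $i\in K$. We add the elements of $K-I$ one at a time. ∎

### §1.2 Realization theorem

Let $V=\mathbf C^m$, and let $Z_0,Z_1,\dots,Z_r$ be proper closed algebraic cones in $V$. The cone $Z_0$ may be empty, and the others are non-empty. We make the following choices.

- If $Z_0$ is empty, we put $e=1$. Otherwise we choose $e$ such that $Z_0$ is the zero set of forms of degree $<e$.
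- We choose pairwise coprime $p_1,\dots,p_r$ such that $Z_i$ is the zero set of forms of degree $<p_i$.

For $J\subset[1,r]$ we put
$$
Z^J=Z_0\cup\bigcup_{i\in[1,r]-J}Z_i,\qquad d_J=e\,\frac{p}{p_J}-1 .
$$

The set $Z^J$ is the common zero set of finitely many forms $g_{J,a}(x)$ of degree exactly $d_J$. Indeed, if $Z^J$ is empty, then $d_J=0$ and we take the constant $1$. Otherwise $Z^J$ is defined by products of the given forms, and these have degree at most $(e-1)+\sum_{i\notin J}(p_i-1)\le d_J$. We multiply each product by all monomials of the complementary degree. This does not change the zero set, because $0\in Z^J$.

We fix any such forms $g_{J,a}$ and introduce new variables $y=(y_{J,a})\in\mathbf C^R$. We write $y_J=(y_{J,a})_a$ and define
$$
g_J(x,y)=\sum_a y_{J,a}\,g_{J,a}(x),\qquad h_I=P_I\big((g_J)_J\big),\qquad f=h_\emptyset . \tag{1.2.1}
$$
Since $g_J$ has degree $ep/p_J$, Lemma 1.1.1 (2) shows that $f$ is a homogeneous polynomial of degree $ep$ on $V\times\mathbf C^R$.

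Let $T_i=\{0,1,\dots,p_i-2\}\subset\mathbf R$. We consider the open set
$$
X=\{(x,t)\in(V-Z_0)\times\mathbf R^r\mid t_i\notin T_i\text{ whenever }x\in Z_i\ \ (1\le i\le r)\}.
$$

**Theorem 1.2.1 (Realization theorem).** *The Milnor fiber $F=f^{-1}(1)$ is homotopy equivalent to $X$.*

*Proof.* We use the following result of Meigniez ([Me], Corollary 31). A surjective submersion of smooth manifolds, all of whose fibers are diffeomorphic to a Euclidean space, is a locally trivial fiber bundle. In particular it is a homotopy equivalence. We shall construct a manifold $E$ having such a map onto $F$ and another onto $X$.

We first describe $f$ over a fixed point $x\in V$. If $x\in Z_0$, all the $g_J(x,\cdot)$ vanish, so $f(x,\cdot)=0$. Let $x\notin Z_0$ and put
$$
I=I(x)=\{i\in[1,r]\mid x\in Z_i\}.
$$
Then $x\in Z^J$ if and only if $J\not\supset I$. Hence $g_J(x,\cdot)=0$ for $J\not\supset I$, while $g_I(x,\cdot)$ is a non-zero linear form in $y_I$. By Lemma 1.1.1 (3) and (1), the following identities hold on $\{x\}\times\mathbf C^R$:
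$$
f=h_I^{\,p_I},\qquad h_{\{i\}}=h_I^{\,p_I/p_i}\quad(i\in I), \tag{1.2.2}
$$
$$
h_I=g_I+(\text{a polynomial in the }y_J\text{ with }J\supsetneq I). \tag{1.2.3}
$$

By (1.2.3) the function $h_I(x,\cdot)$ has no critical point, and each of its level sets is a graph over $\mathbf C^{R-1}$. Since $h_I\neq 0$ at the points of $F$ over $x$, it follows from (1.2.2) that $\partial f/\partial y\ne 0$ there. Therefore the projection $F\to V-Z_0$ is a submersion. Moreover $h_{\{i\}}(x,y)$ lies in the group $\mu_{p_i}$ of $p_i$-th roots of unity whenever $(x,y)\in F$ and $x\in Z_i$.

The set $\mathbf R-T_i$ consists of $p_i$ open intervals. We label them as $U_{i,\eta}$ with $\eta\in\mu_{p_i}$, and put
$$
E=\{(x,y,t)\in F\times\mathbf R^r\mid t_i\in U_{i,\,h_{\{i\}}(x,y)}\text{ whenever }x\in Z_i\ \ (1\le i\le r)\}.
$$
The complement of $E$ in $F\times\mathbf R^r$ is the union of the finitely many closed sets
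$$
\{x\in Z_i,\ h_{\{i\}}=\eta,\ t_i\notin U_{i,\eta}\}.
$$
So $E$ is open, and both projections
$$
F\longleftarrow E\longrightarrow X
$$
are submersions. The fibers of the first are non-empty products of open intervals.

Let $(x,t)\in X$ and $I=I(x)$. For each $i\in I$ there is a unique $\eta_i$ with $t_i\in U_{i,\eta_i}$. As the $p_i$ are pairwise coprime, the homomorphism
$$
\mu_{p_I}\to\prod_{i\in I}\mu_{p_i},\qquad \zeta\mapsto(\zeta^{p_I/p_i})_{i\in I}
$$
is bijective. Let $\zeta$ be the preimage of $(\eta_i)_i$; if $I$ is empty, then $\zeta=1$. By (1.2.2) the fiber of $E\to X$ over $(x,t)$ is $\{y\mid h_I(x,y)=\zeta\}$, which is isomorphic to $\mathbf C^{R-1}$. Thus both projections are homotopy equivalences. ∎

**Remark 1.2.2.** For $r=0$ we have $f=\sum y_ag_a(x)$ and $X=V-Z_0$. This is the theorem of [FdB] for cones, with equations chosen of a common degree. The fibers constructed in [Su] are homotopy equivalent to complements of coordinate subspace arrangements. So this choice already realizes all of them by homogeneous polynomials, which answers Problem 6.1 of [Su].

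**Example 1.2.3.** Take $V=\mathbf C^2$, $Z_0=\emptyset$, $Z_i=\{x_i=0\}$ and $(p_1,p_2)=(2,3)$. We find that the Milnor fiber of the sextic
$$
x_1x_2^4y_0+(x_2^2y_1+z^3)^2+(x_1y_2+z^2)^3-z^6
$$
is homotopy equivalent to $S^2\times(S^2\vee S^2)$.

Next we estimate the critical locus $\Sigma$ of $f$. For $x\in V$, let $\Sigma_x\subset\mathbf C^R$ be the fiber of $\Sigma$ over $x$, and let $\rho(x)$ be the rank of the differentials $dg_{\emptyset,a}$ at $x$.

**Lemma 1.2.4.** *The set $\Sigma_x$ is empty if $x\notin Z^\emptyset$. It has codimension at least $\rho(x)$ if $x\in Z^\emptyset$, and at least $\rho(x)+1$ if $x\in Z^\emptyset-Z_0$.*

*Proof.* By Lemma 1.1.1 (1) we have $f=g_\emptyset+f'$, where $f'$ does not involve $y_\emptyset$. Thus $\partial f/\partial y_{\emptyset,a}=g_{\emptyset,a}(x)$, which proves the first assertion.

Fix $x$ and all the $y_J$ with $J\ne\emptyset$. The equation $\partial f/\partial x=0$ reads
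$$
\sum_a y_{\emptyset,a}\,dg_{\emptyset,a}(x)=-\partial f'/\partial x .
$$
This is a system of affine linear equations of rank $\rho(x)$ for $y_\emptyset$, which proves the second assertion.

Finally let $x\in Z^\emptyset-Z_0$, so that $I=I(x)$ is not empty. By Euler's identity $f$ vanishes on $\Sigma$, so $h_I=0$ on $\Sigma_x$ by (1.2.2). By (1.2.3) this is a non-trivial equation in the variables $y_J$ with $J\neq\emptyset$. It raises the bound by one. ∎

## §2 Real subspace arrangements and Massey products

### §2.1 Retracts of Milnor fibers

In this section $k\ge1$ is fixed. We write
$$
k+2=2\nu+\epsilon,\qquad \nu\ge1,\quad \epsilon\in\{1,2\}.
$$
Let $n\ge2$, and let $\Gamma$ be a subset of $[1,n]\times[1,n]$ containing the diagonal. On the space of points $(x_1,\dots,x_n,t_1,\dots,t_n)\in(\mathbf C^\nu)^n\times(\mathbf R^\epsilon)^n$ we consider the function
$$
\delta(x,t)=\min_{(i,j)\in\Gamma}\max(|t_i|,|x_j|).
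$$
The set $Y_\Gamma=\{\delta>0\}$ is the complement of the subspaces $\{t_i=0,\ x_j=0\}$, $(i,j)\in\Gamma$. Each of them has real codimension $k+2$.

**Proposition 2.1.1.** *There is a homogeneous polynomial whose critical locus has codimension at least $k+2$ and whose Milnor fiber has $Y_\Gamma$ as a homotopy retract.*

*Proof.* In both cases below $Z^\emptyset$ is a union of linear subspaces, and its ideal is generated in degrees at most $d_\emptyset$. We take for the $g_{\emptyset,a}$ a basis of the part of degree $d_\emptyset$ of this ideal. These forms generate the ideal locally at every point other than the origin. Consequently:

> $(*)$ If all components of $Z^\emptyset$ through a point $v\ne0$ of $Z^\emptyset$ lie in a linear subspace of codimension $s$, then $\rho(v)\ge s$.

*Case $\epsilon=1$.* We apply §1.2 with
$$
V=(\mathbf C^\nu)^n,\qquad r=n,\qquad Z_0=\emptyset,\qquad Z_i=\bigcup_{j:\,(i,j)\in\Gamma}\{x_j=0\}.
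$$
The cone $Z_i$ is defined by monomials of degree $e_i=\#\{j\mid(i,j)\in\Gamma\}$. We choose pairwise coprime $p_i>e_i$. Since $\Gamma$ contains the diagonal, $Z^\emptyset=\bigcup_j\{x_j=0\}$. Its ideal is generated in degree $n\le p-1=d_\emptyset$.

We have $Y_\Gamma=\{(x,t)\mid t_i\ne0\text{ whenever }x\in Z_i\}$. As $0\in T_i$, the space $X$ of Theorem 1.2.1 is contained in $Y_\Gamma$. The substitution $t_i\mapsto t_i/(1+|t_i|)$ maps $Y_\Gamma$ into $X$. It preserves the signs of the $t_i$, so the composite $Y_\Gamma\to X\subset Y_\Gamma$ is linearly homotopic to the identity. Hence $Y_\Gamma$ is a homotopy retract of the Milnor fiber.

The locus in $V$ where exactly one $x_j$ vanishes has codimension $\nu$, and $\rho\ge\nu$ on it by $(*)$. The locus where at least two of them vanish has codimension $2\nu$. By Lemma 1.2.4 the critical locus has codimension at least $2\nu+1=k+2$.

*Case $\epsilon=2$.* We identify $\mathbf R^2$ with $\mathbf C$ and apply §1.2 with
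$$
V=(\mathbf C^\nu)^n\times\mathbf C^n,\qquad r=0,\qquad Z_0=V-Y_\Gamma,
$$
and with $e$ large. The Milnor fiber is homotopy equivalent to $Y_\Gamma$.

We stratify $Z_0$ by the sets $A=\{i\mid t_i=0\}$ and $B=\{j\mid x_j=0\}$. Both are non-empty, and the stratum has codimension $\#A+\nu\,\#B$. If $\#A=1$ or $\#B=1$, the stratum does not contain the origin, since $n\ge2$. So $(*)$ gives the following bounds.

| $\#A$ | $\#B$ | codimension of the stratum | $\rho$ |
|---|---|---|---|
| $1$ | $1$ | $\nu+1$ | $\ge\nu+1$ |
| $1$ | $\ge2$ | $\ge2\nu+1$ | $\ge1$ |
| $\ge2$ | $1$ | $\ge\nu+2$ | $\ge\nu$ |
| $\ge2$ | $\ge2$ | $\ge2\nu+2$ | $\ge0$ |

By Lemma 1.2.4 the critical locus has codimension at least $2\nu+2=k+2$. ∎

### §2.2 A triple Massey product

We recall the definition, writing $\bar\omega=(-1)^{\deg\omega}\omega$. Let $\alpha_1,\alpha_2,\alpha_3$ be closed $(k+1)$-forms. Suppose that
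$$
d\gamma_{12}=\bar\alpha_1\alpha_2,\qquad d\gamma_{23}=\bar\alpha_2\alpha_3 .
$$
The Massey product $\langle[\alpha_1],[\alpha_2],[\alpha_3]\rangle\subset H^{3k+2}$ is the coset of the class of
$$
\omega=\bar\alpha_1\gamma_{23}+\bar\gamma_{12}\alpha_3
$$
modulo the indeterminacy $[\alpha_1]H^{2k+1}+H^{2k+1}[\alpha_3]$. It is called *non-trivial* if it does not contain zero.

We now take $n=3$ and
$$
\Gamma=\{(1,1),(1,2),(2,2),(2,3),(3,3)\}. \tag{2.2.1}
$$
For $k=2$ the space $Y_\Gamma$ is homotopy equivalent to a moment-angle complex on six vertices, of the kind studied in [D-S]. Massey products in moment-angle complexes go back to Baskakov [B]. We give a direct computation which includes the case $\epsilon=1$.

**Proposition 2.2.1.** *For $\Gamma$ as in (2.2.1), the space $Y_\Gamma$ has a non-trivial triple Massey product of classes of degree $k+1$.*

*Proof.* The function $\delta$ is positively homogeneous of degree one. Hence $Y_\Gamma$ and $Y'=\{\delta>1\}$ both deformation retract onto $\{\delta=2\}$, and we may work on $Y'$.

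Choose forms $\sigma$ on $\mathbf C^\nu$ and $\tau$ on $\mathbf R^\epsilon$ of top degree, supported in the unit balls and with integral $1$. Write $\sigma=du$ and $\tau=dv$. Let $\sigma_i,u_i$ be the pull-backs by $x_i$, and let $\tau_i,v_i$ be the pull-backs by $t_i$. By the definition of $Y'$ we have
$$
\tau_i\sigma_j=0\ \text{ on }Y'\qquad\text{for }(i,j)\in\Gamma. \tag{2.2.2}
$$

Put $\alpha_i=-u_i\tau_i$ and $b_i=u_iv_i$. These forms have degrees $k+1$ and $k$. By (2.2.2) the form $\alpha_i$ is closed on $Y'$. Since $u_i$ has odd degree, $db_i=\alpha_i+\sigma_iv_i$. Applying (2.2.2) to the pairs $(1,2)$ and $(2,3)$, we get
$$
d(\alpha_1b_2)=\bar\alpha_1\alpha_2,\qquad d(\alpha_2b_3)=\bar\alpha_2\alpha_3 .
$$
So the Massey product is defined, and it is represented by
$$
\omega=\bar\alpha_1\alpha_2b_3-\alpha_1b_2\alpha_3 .
$$

For $i=1,3$, let $S_i$ be the sphere of radius $2$ in the $(x_i,t_i)$-space. Let $D$ and $D'$ be the closed balls of radius $2$ in the $x_2$-space and in the $t_2$-space. We consider the $(3k+2)$-cycle
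$$
C=S_1\times\partial D\times\partial D'\times S_3 .
$$
If $\epsilon=1$, then $\partial D'$ is a pair of points with opposite orientations. The cycle lies in $Y'$, because $|x_2|=|t_2|=2$ on it and $\max(|x_i|,|t_i|)\ge\sqrt2$ on $S_i$.

The form $\alpha_2$ vanishes on $C$. By Stokes' theorem in the ambient Euclidean spaces,
$$
\int_{S_1}\alpha_1=\pm1,\qquad\int_{\partial D\times\partial D'}b_2=\pm1,\qquad\int_{S_3}\alpha_3=\pm1 .
$$
Therefore $\int_C\omega=\pm1$.

It remains to show that the indeterminacy vanishes on $C$. Let $\theta$ be a closed $(2k+1)$-form on $Y'$. For $i=1,3$ choose a point $q_i\in S_i$ with $|x_i|=|t_i|=\sqrt2$. The sphere $S_i$ is connected and $\alpha_i$ is a form of top degree on it. So Fubini's theorem gives
$$
\int_C\alpha_1\theta=\pm\int_{q_1\times\partial D\times\partial D'\times S_3}\theta,\qquad
\int_C\theta\alpha_3=\pm\int_{S_1\times\partial D\times\partial D'\times q_3}\theta .
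$$
The first cycle on the right bounds $q_1\times D\times\partial D'\times S_3$. This chain lies in $Y'$, since $|t_1|>1$ and $|t_2|>1$ on it. The second cycle bounds $S_1\times\partial D\times D'\times q_3$. This chain lies in $Y'$, since $|x_2|>1$ and $|x_3|>1$ on it. Both integrals are therefore zero, and every element of the Massey product has integral $\pm1$ over $C$. ∎

## §3 The formality range

### §3.1 Reduction of the number of variables

We use the attaching theorem of Lê [L]. If $f$ is a germ on $\mathbf C^M$ and $H$ is a generic hyperplane through the origin, then the Milnor fiber of $f$ is obtained, up to homotopy, from that of $f|_H$ by attaching cells of dimension $M-1$.

**Lemma 3.1.1.** *Let $k\ge1$. Let $f$ be a homogeneous polynomial on $\mathbf C^M$ with Milnor fiber $F$ and with critical locus of codimension at least $k+2$. For every $N\ge k+2$ there is a homogeneous polynomial on $\mathbf C^N$ of the same degree, with Milnor fiber $F'$, which has the following properties.*

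1. *Its critical locus has codimension at least $k+2$.*
2. *There is a map $F'\to F$ such that $H^j(F)\to H^j(F')$ is bijective for $j\le N-2$ and injective for $j=N-1$.*

*Proof.* If $N\ge M$, we regard $f$ as a polynomial in $N$ variables. Then $F'=F\times\mathbf C^{N-M}$.

If $N<M$, we restrict $f$ to a generic hyperplane $M-N$ times. By Bertini's theorem, applied to the projective hypersurface $\{f=0\}$, the new critical locus at each step is the intersection of the old one with the hyperplane. This gives (1). By Lê's theorem, $F$ is obtained from $F'$ by attaching cells of dimension at least $N$. This gives (2). ∎

### §3.2 Sharpness of the formality range

**Theorem 3.2.1 (Formality range of Milnor fibers).** *Let $k\ge0$ and $N\ge1$. The following conditions are equivalent.*

1. *$N\ge3k+3$.*
2. *There is a holomorphic germ on $(\mathbf C^N,0)$ whose Milnor fiber is $k$-connected and not formal.*
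3. *There is a homogeneous polynomial in $N$ variables whose critical locus has codimension exactly $k+2$ and whose Milnor fiber is not formal.*

*For $k\ge1$, the polynomial in (3) can be chosen so that its Milnor fiber has a non-trivial triple Massey product of classes of degree $k+1$. For odd $k$ it can moreover be chosen of degree $30$.*

*Proof.* Condition (3) implies (2) by [K-M], and (2) implies (1) by Theorem 0.1. Assume (1). If $k=0$, Zuber's polynomial [Z], regarded as a polynomial in $N$ variables, satisfies (3).

Let $k\ge1$. Let $f$ be the polynomial of Proposition 2.1.1 for the set $\Gamma$ in (2.2.1), and let $F$ be its Milnor fiber. If $k$ is odd, we have $(e_1,e_2,e_3)=(2,2,1)$. We may then take $(p_1,p_2,p_3)=(3,5,2)$, so that $f$ has degree $30$.

There are maps $s:Y_\Gamma\to F$ and $\pi:F\to Y_\Gamma$ with $\pi\circ s$ homotopic to the identity. Let $a_1,a_2,a_3\in H^{k+1}(F)$ be the pull-backs by $\pi$ of the classes in Proposition 2.2.1. Their Massey product is defined. The map $s^*$ sends it into the Massey product on $Y_\Gamma$, so it does not contain zero.

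We now apply Lemma 3.1.1, and let $a_i'\in H^{k+1}(F')$ be the image of $a_i$. Since $2k+1\le N-2$, the map $H^{2k+1}(F)\to H^{2k+1}(F')$ is surjective. Hence the indeterminacy on $F'$ is the image of the indeterminacy on $F$. It follows that $\langle a_1',a_2',a_3'\rangle$ is the image of $\langle a_1,a_2,a_3\rangle$. Since $3k+2\le N-1$, the map $H^{3k+2}(F)\to H^{3k+2}(F')$ is injective. So $\langle a_1',a_2',a_3'\rangle$ is non-trivial, and $F'$ is not formal.

The critical locus of the new polynomial has codimension at least $k+2$. If the codimension were larger, [K-M] would give $H^{k+1}(F')=0$, and the Massey product would be trivial. So the codimension is exactly $k+2$. ∎

The same construction gives the exact range for cup products.

**Theorem 3.2.2.** *Let $k\ge1$ and $n\ge2$. A $k$-connected Milnor fiber in $\mathbf C^N$ with a non-zero product of $n$ cohomology classes of positive degree exists if and only if $N\ge n(k+1)+1$. In that case the germ can be chosen to be a homogeneous polynomial with critical locus of codimension $k+2$.*

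*Proof.* Such a product has degree at least $n(k+1)$ and at most $N-1$. This proves the necessity.

Conversely, let $\Gamma$ be the diagonal of $[1,n]\times[1,n]$. Then $Y_\Gamma$ is homotopy equivalent to $(S^{k+1})^n$. So the Milnor fiber in Proposition 2.1.1 has $n$ classes of degree $k+1$ with non-zero product. If $n(k+1)\le N-1$, this product remains non-zero on the fiber $F'$ of Lemma 3.1.1. By [K-M] the fiber $F'$ is $k$-connected, and the codimension of the critical locus is exactly $k+2$ as before. ∎

Taking $k=1$ in Theorem 3.2.1, we obtain the following corollary.

**Corollary 3.2.3.** *Every simply connected Milnor fiber of a germ in at most five variables is formal. There is a form of degree $30$ in six variables whose Milnor fiber is simply connected and has a non-trivial triple Massey product of classes of degree $2$.*
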